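\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\G}{{\bf G}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Kr}{{\rm K}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Td}{{\rm Td}}
\newcommand{\ctd}{{\mathfrak{CT}}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Integral Riemann-Roch]{Integral Grothendieck-Riemann-Roch\\ without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero, and consider a projective morphism $f:X\to S$ of smooth quasi-projective $k$-varieties, with $d=\dim X-\dim S$. For a coherent sheaf $\F$ on $X$, Grothendieck's Riemann-Roch formula ([BS]) reads
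\begin{equation}\label{grr}
\ch(f_*[\F])\,\Td(T_S)=f_*\bigl(\ch(\F)\,\Td(T_X)\bigr).
\end{equation}
This is an equality in $\CH^*(S)\otimes\Q$, so it says nothing about torsion. The denominators in degree $m$ are cleared by the integer
\[
T_m=\prod_{p\ {\rm prime}}p^{\lfloor m/(p-1)\rfloor}.
\]
Pappas [P] proved that the codimension $n$ part of (\ref{grr}), multiplied by $T_{\max(n,n+d)}$, holds in $\CH^n(S)$ itself (Theorem \ref{main} below). We give a shorter proof of his theorem, with the same hypotheses and the same constants, which does not use the weak factorization of birational maps.

The cases of closed immersions and of finite \'etale covers go back to Jouanolou [J] and Fulton-MacPherson [FM]. The proof in [P] replaces $X$ by a birationally equivalent hypersurface, and justifies this by the weak factorization theorem [AKMW]. A second route sketched there uses the generalized degree formula for algebraic cobordism, whose proof in [LM] depends on the same theorem. More recently, Matsumoto [M] obtained a formula over any field, with larger multipliers that depend on a projective embedding, and Haution [Ha] studied the denominators $T_m$ for singular varieties, modulo torsion. We have not found an earlier proof of the sharp statement that avoids weak factorization. Beyond standard intersection theory, our inputs are (\ref{grr}), Jouanolou's theorem and resolution of singularities.

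The plan is to show that the possible errors in the formula generate a group which has finite exponent and is divisible, and is therefore zero. The bound on the exponent comes from Grothendieck's factorization of $f$ through a projective bundle. For divisibility, an induction on dimension first shows that the error depends only on the generic fiber $Y$ of $X\to f(X)$, and that it is additive for linear equivalence of divisors. If $\dim Y=0$, embedded resolution finishes the proof. If $\dim Y>0$ and $p$ is a prime, we use the cyclic permutation of $Y^p$ to construct a smooth divisor $Z$, in some smooth projective variety, whose class is divisible by $p$. The error of $Z$ is then $p$ times a difference of errors. It is also a prime-to-$p$ multiple of the error of $Y$, because $Z$ is a cover of $Y$ pulled back from a product of Grassmannians.

The idea of following the error through linear equivalences is due to Pappas, and the special cases in Proposition \ref{basic} are also in [P]; we prove what we need of these in \S\S\ref{div}--\ref{special}. The passage to the generic fiber is modeled on the localization arguments of [LM]. The divisibility argument is suggested by Quillen's computation of complex cobordism [Q], where finite generation plays the role of our finite exponent. Cyclic powers have been used in algebraic cobordism by Rost [R] and Vishik [V]; see also [JS]. Our way of avoiding their quotient singularities is related to the smooth covers of stacks in [KV]. No result of these papers is used below.

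\section{Preliminaries}

By a \emph{smooth variety} we mean a smooth quasi-projective $k$-scheme of pure dimension, not necessarily connected. Its Grothendieck groups of vector bundles and of coherent sheaves agree and are denoted by $\Kr_0$. We abbreviate ``strict normal crossings'' to snc.

\subsection{}
The product $T_aT_b$ divides $T_{a+b}$. Also $(m+1)!$ divides $T_m$, since ${\rm ord}_p((m+1)!)\le m/(p-1)$. Hence
\[
\Lambda=\bigoplus_{m\geq 0}\Z\cdot\frac{\beta^m}{T_m}
\]
is a subring of the polynomial ring $\Q[\beta]$. (This ring is familiar from the homology of connective K-theory [A, Part III].) The series
\[
e^{\beta x},\qquad \varphi(x)=\frac{1-e^{-\beta x}}{\beta},\qquad \frac{x}{\varphi(x)}
\]
lie in $\Lambda[[x]]$, the last because $\varphi(x)/x$ has constant term $1$. For a smooth variety $X$, put $A(X)=\CH^*(X)\otimes\Lambda$. For a vector bundle with Chern roots $x_i$, put $\ch_\beta=\sum e^{\beta x_i}$ and $\Td_\beta=\prod x_i/\varphi(x_i)$. By the splitting principle, these define a ring homomorphism $\ch_\beta:\Kr_0(X)\to A(X)$ and a homomorphism $\Td_\beta:\Kr_0(X)\to A(X)^\times$. For $\alpha\in \Kr_0(X)$ we have
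\begin{equation}\label{ct}
\ch_\beta(\alpha)\,\Td_\beta(T_X)=\sum_{m\ge0}\ctd_m(\alpha,X)\otimes\frac{\beta^m}{T_m}.
\end{equation}
Here, as in [P], $\ctd_m(\alpha,X)\in\CH^m(X)$ is the integral polynomial $T_m\cdot(\ch\cdot\Td)_m$ evaluated at the rank and Chern classes of $\alpha$ and the Chern classes of $T_X$. We set $\ctd_m=0$ for $m<0$.

\begin{thm}[{[P, Theorem 2.2]}]\label{main}
Let $f:X\to S$ be a projective morphism of smooth varieties over a field of characteristic zero, and let $d=\dim X-\dim S$. For every coherent sheaf $\F$ on $X$ and every $n\ge0$, we have in $\CH^n(S)$
\begin{align*}
\frac{T_{n+d}}{T_n}\cdot\ctd_n(f_*[\F],S)&=f_*\,\ctd_{n+d}(\F,X)&&\text{if } d\ge0,\\
\ctd_n(f_*[\F],S)&=\frac{T_n}{T_{n+d}}\cdot f_*\,\ctd_{n+d}(\F,X)&&\text{if } d<0.
\end{align*}
\end{thm}

\subsection{}
Fix an integer $M\ge 0$. For a projective morphism $f:X\to S$ of smooth varieties of dimension at most $M$, define
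\[
\tau_X(\alpha)=\beta^{M-\dim X}\,\ch_\beta(\alpha)\,\Td_\beta(T_X),\qquad
E_f=f_*\tau_X-\tau_Sf_*:\ \Kr_0(X)\to A(S).
\]
We call $E_f$ the \emph{error} of $f$; the bound on the dimensions is understood whenever we write it. For $M=\max(\dim X,\dim S)$, formula (\ref{ct}) shows that Theorem \ref{main} is the statement $E_f=0$. We will prove that $E_f=0$ for every $M$. The definition gives
\begin{equation}\label{chain}
E_{f\circ h}=f_*\circ E_h+E_f\circ h_* .
\end{equation}
In particular, a composite of morphisms with zero error has zero error.

\subsection{}
Besides (\ref{grr}), we quote the following results. The first is Riemann-Roch without denominators ([J], [F, Lemma 15.3 and Theorem 15.3]).
\begin{itemize}
\item[(D)] For bundles $N$ and $\F$ of given ranks, with $r={\rm rank}\,N\ge1$, and for $m\ge1$, the universal polynomial $c_m(\F\cdot\sum_j(-1)^j\wedge^jN^\vee)$ equals $c_r(N)P_m(N,\F)$ for an integral polynomial $P_m$ in the Chern classes. If $i$ is a closed immersion of smooth varieties with normal bundle $N$, then $c_m(i_*[\F])=i_*P_m(N,\F)$.
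\end{itemize}
The other two are forms of Hironaka's theorem [H]. For (R1), blow up $V$ to make it a divisor, and see also [S] or [K, Theorem 10.45].
\begin{itemize}
\item[(R1)] Let $W$ be a reduced quasi-projective $k$-scheme of pure dimension and $V\subset W$ a nowhere dense closed subset. Let $W^\circ\subset W$ be a smooth open subset on which $V$ is empty or an snc divisor. There is a projective birational morphism $W'\to W$, which is an isomorphism over $W^\circ$, such that $W'$ is smooth and the preimage of $V$ is an snc divisor.
\item[(R2)] If $B$ is an integral closed subscheme of a smooth variety $S$, there is a composite $\tilde S\to S$ of blow-ups along smooth centers, which is an isomorphism near the generic point of $B$, such that the strict transform of $B$ is smooth.
\end{itemize}

\section{Divisors}\label{div}

Let $\rho:W\to S$ be a projective morphism of smooth varieties, with $\dim W\le M+1$ and $\dim S\le M$. For a line bundle $L$ on $W$ and $\alpha\in\Kr_0(W)$, set
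\begin{multline*}
\Delta(L,\alpha)=\beta^{M+1-\dim W}\rho_*\bigl(\varphi(c_1(L))\,\ch_\beta(\alpha)\,\Td_\beta(T_W)\bigr)\\
-\tau_S\bigl(\rho_*((1-[L^{-1}])\,\alpha)\bigr).
\end{multline*}
Note that $\Delta(\OO_W,\alpha)=0$.

\begin{prop}\label{divisor}
If $D\subset W$ is a smooth divisor, then
\[
\Delta(L(D),\alpha)=\Delta(L,\alpha)+E_{\rho|D}\bigl(([L^{-1}]\,\alpha)|_D\bigr).
\]
\end{prop}

\begin{proof}
We have $\varphi(x+y)=\varphi(x)+e^{-\beta x}\varphi(y)$ in $\Lambda[[x,y]]$, and
\[
1-[L(D)^{-1}]=(1-[L^{-1}])+[L^{-1}](1-[\OO(-D)])
\]
in $\Kr_0(W)$. Thus $\Delta(L(D),\alpha)=\Delta(L,\alpha)+\Delta(\OO(D),[L^{-1}]\alpha)$. Let $i:D\to W$ be the inclusion. Then $1-[\OO(-D)]=i_*[\OO_D]$, and the normal bundle sequence gives $\varphi([D])\,\Td_\beta(T_W)=i_*\Td_\beta(T_D)$. By the projection formula, $\Delta(\OO(D),\alpha')=E_{\rho|D}(\alpha'|_D)$ for every $\alpha'$.
\end{proof}

\section{Embeddings, projective bundles and blow-ups}\label{special}

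\subsection{}
The Chow ring of a product of Grassmannians has no torsion. Over such a base, (\ref{grr}) already gives an integral formula, and we can pull that formula back.

\begin{lemma}\label{grass}
Let $\G$ be a product of Grassmannians and $f_0:X_0\to\G$ a projective morphism from a smooth variety, with $d=\dim X_0-\dim\G\geq0$. Let $S\to\G$ be a morphism from a smooth variety such that $X=S\times_\G X_0$ is smooth of pure dimension $\dim S+d\le M$. Write $f:X\to S$ and $t:X\to X_0$ for the projections. Then $E_f(t^*\alpha\cdot f^*\alpha')=0$ for all $\alpha\in\Kr_0(X_0)$ and $\alpha'\in\Kr_0(S)$.
\end{lemma}

\begin{proof}
Since $A(\G)$ embeds in $\CH^*(\G)\otimes\Q[\beta]$, formula (\ref{grr}) gives
\[
(f_0)_*\bigl(\ch_\beta(\alpha)\,\Td_\beta(T_{X_0}-f_0^*T_\G)\bigr)=\beta^d\,\ch_\beta((f_0)_*\alpha)
\]
in $A(\G)$. The hypothesis on $X$ says that the fiber square is transversal. So $T_X-f^*T_S=t^*(T_{X_0}-f_0^*T_\G)$ in $\Kr_0(X)$, and push-forward commutes with this base change, both on $\Kr_0$ (by Tor-independence) and on Chow groups ([F, Proposition 1.7 and Theorem 6.2]). Pull the displayed identity back to $S$, multiply it by $\beta^{M-\dim X}\ch_\beta(\alpha')\Td_\beta(T_S)$, and apply the projection formula.
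\end{proof}

\begin{prop}\label{basic}
Closed immersions, projective bundles and blow-ups along smooth centers have zero error.
\end{prop}

\begin{proof}
a) Let $i:Z\to X$ be a closed immersion of codimension $r$ with normal bundle $N$, and let $\F$ be a vector bundle on $Z$. We may assume that $Z$ is connected and $r\ge1$. Put $\lambda=\sum_j(-1)^j\wedge^jN^\vee$. By (D) and the formula $i_*x\cdot i_*y=i_*(c_r(N)xy)$, every polynomial $\Phi$ in Chern classes, with coefficients in $\Lambda$ and no constant term, satisfies $\Phi(i_*[\F])=i_*\bigl(\Phi(\F\lambda)/c_r(N)\bigr)$. The division takes place in the ring of universal polynomials. As $i_*[\F]$ has rank zero, this applies to $\ch_\beta$. From $\ch_\beta(\lambda)=\beta^rc_r(N)\Td_\beta(N)^{-1}$ we get
\[
\ch_\beta(i_*[\F])=\beta^r\,i_*\bigl(\ch_\beta(\F)\,\Td_\beta(N)^{-1}\bigr).
\]
Multiplying by $\beta^{M-\dim X}\Td_\beta(T_X)$ gives $E_i([\F])=0$.

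b) Let $f:\PP(V)\to S$ be a projective bundle. After twisting $V$ by a line bundle, we may assume that it is pulled back from a Grassmannian. The classes $[\OO(j)]\cdot f^*\alpha'$ generate $\Kr_0(\PP(V))$, so Lemma \ref{grass} gives $E_f=0$.

c) Let $b:\tilde X\to X$ be the blow-up along a smooth center $Z$, which we may take to be connected, and let $j:D\to\tilde X$ be the exceptional divisor. The localization sequence gives $\Kr_0(\tilde X)=b^*\Kr_0(X)+j_*\Kr_0(D)$. By (a) and (b), both $j$ and $b\circ j:D\to Z\to X$ have zero error. So $E_b\circ j_*=0$ by (\ref{chain}).

Now let $W$ be the blow-up of $X\times\PP^1$ along $Z\times0$, with projection $\rho:W\to X$. On $W$ we have $X\times\infty\sim\tilde X+P$, where $P$ is a projective bundle over $Z$. The morphisms $X\times\infty\to X$ and $P\to X$ have zero error. For $\alpha\in\Kr_0(X)$, Proposition \ref{divisor} therefore gives
\[
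0=\Delta(\OO(X\times\infty),\rho^*\alpha)=\Delta(\OO(\tilde X+P),\rho^*\alpha)=E_b(b^*\alpha).\qedhere
\]
\end{proof}

\subsection{}
Grothendieck's factorization now bounds the order of all errors at once.

\begin{cor}\label{bounded}
We have $T_{3M+1}\cdot E_f=0$ for every $f$.
\end{cor}

\begin{proof}
Embed $X$ in a projective space. Its secant and tangent lines sweep out a set of dimension at most $2M+1$. So a general linear projection $X\to\PP^{2M+1}$ is unramified and injective on geometric points. As $f$ is proper, $X\to\PP^{2M+1}\times S$ is a closed immersion. Proposition \ref{basic}, with $3M+1$ in place of $M$, gives $\beta^{2M+1}E_f=0$. The dimension $j$ component of $E_f(\alpha)$ lies in $\CH_j(S)\otimes\beta^{M-j}/T_{M-j}$. It is thus killed by $T_{3M+1-j}/T_{M-j}$, which divides $T_{3M+1}$.
\end{proof}

\section{Cyclic powers}

\subsection{}
Fix a prime $p$ and integers $r>\delta\ge1$. In this section the index $a$ runs from $1$ to $p-1$. Set
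\[
w_a=p+a,\qquad q=(p-1)(r-\delta),\qquad \nu=\prod_aw_a^{\,r-\delta}.
\]
The integer $\nu$ is prime to $p$. Let $\G={\rm Gr}(\delta,r)^{p-1}$, with tautological subbundles $V_a\subset\OO^r$ of rank $\delta$. Choose a collection $g=(g_{a,i})$, where $1\le i\le r$ and $g_{a,i}$ is a form of degree $w_a$ on $\PP^q$. For a morphism $X\to\G$, define
\[
Z_X=\{(x,y)\in X\times\PP^q:\ (g_{a,1}(y),\ldots,g_{a,r}(y))\in V_a(x)\ \text{for all }a\}.
\]
As a scheme, this is the zero locus of the section defined by $g$ of the bundle $\bigoplus_a(\OO^r/V_a)\boxtimes\OO(w_a)$, which has rank $q$. We have $Z_X=X\times_\G Z_\G$.

We will take $g$ \emph{general}, that is, in a dense open subset of the affine space of its coefficients. Since $k$ is infinite, finitely many such conditions can be met with coefficients in $k$, even if they are defined over extensions of $k$.

\begin{lemma}\label{cover}
Let $X$ be a smooth variety of dimension at most $M$ with a morphism to $\G$. For general $g$, the scheme $Z_X$ is smooth of pure dimension $\dim X$. The projection $h:Z_X\to X$ satisfies $E_h([\OO_{Z_X}])=0$, and $h_*[\OO_{Z_X}]$ has rank $\nu$.
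\end{lemma}

\begin{proof}
As $g$ varies, the sections it defines generate the bundle. By Bertini's theorem, $Z_X$ and $Z_\G$ are smooth of codimension $q$. Lemma \ref{grass} then gives $E_h([\OO_{Z_X}])=0$. The fiber of $h$ over a generic point of $X$ is finite, and it is cut out in $\PP^q$ by $r-\delta$ forms of degree $w_a$ for each $a$. Its length is $\nu$ by B\'ezout's theorem.
\end{proof}

\subsection{}
The next proposition is the source of divisibility. Its prototype is the quotient, by the exchange of factors, of the blow-up of $Y\times Y$ along the diagonal: there the image of the exceptional divisor has a class divisible by $2$. For odd $p$ the analogous quotient is singular, because the cyclic group acts on the normal bundle of the diagonal through several characters. The equations (\ref{sigma}) below express all the normal coordinates in terms of a single one, $u$.

\begin{prop}\label{cyclic}
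Let $F\supset k$ be a field containing a primitive $p$-th root of unity $\zeta$, and let $Y$ be a smooth projective $F$-scheme of pure dimension $\delta\ge1$. There are an integer $r>\delta$ and a morphism $Y\to\G$ with the following property. For general $g$, the scheme $Z_Y$ is a smooth divisor on a smooth projective $F$-scheme $C$ of pure dimension $\delta+1$, and $\OO_C(Z_Y)$ is a $p$-th power in ${\rm Pic}(C)$.
\end{prop}

\begin{proof}
We work over $F$. Let $\Gamma=\langle\gamma\rangle\simeq\Z/p$ permute the factors of $Y^p$ cyclically. Identify $Y$ with the diagonal and let $I$ be its ideal. The action is free away from $Y$, and $I/I^2=\bigoplus_aN_a$, where $\gamma^*$ acts by $\zeta^a$ on the bundle $N_a$, which has rank $\delta$.

\smallskip
\emph{The map to $\G$.} Let $\pi:Y^p\to Y^p/\Gamma$ be the quotient, and let ${\mathcal A}_a\subset\pi_*\OO$ be the $\zeta^a$-eigensheaf. Its local sections vanish on $Y$ and surject onto $N_a$. They generate $\OO$ away from $Y$, where $\pi$ is a $\Gamma$-torsor. Choose a sufficiently ample line bundle $H$ on $Y^p/\Gamma$, and $r>\delta$ large, so that each ${\mathcal A}_a\otimes H^{w_a}$ is generated by sections $\sigma_{a,1},\ldots,\sigma_{a,r}$. We view these as sections of $H^{w_a}$ on $Y^p$, omitting pull-backs from the notation. Their common zero set is $Y$, and their classes modulo $I^2$ give surjections $\OO_Y^r\to N_a\otimes H^{w_a}$. The dual subbundles $V_a\subset\OO_Y^r$ define $Y\to\G$.

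Take $g$ general. Then $Z_Y$ is smooth of pure dimension $\delta$, as in Lemma \ref{cover}. Moreover, the forms $g_{a,i}$ have no common zero in $\PP^q$, since their number is $(p-1)r=q+(p-1)\delta>q$.

\smallskip
\emph{A variety with $\Gamma$-action.} Let $P$ be the total space of the line bundle $L=H\boxtimes\OO(-1)$ over $Y^p\times\PP^q$, and let $u$ be the tautological section of $L$ on $P$. Since $L$ comes from $(Y^p/\Gamma)\times\PP^q$, we can let $\Gamma$ act on $P$ with $\gamma^*u=\zeta u$. The equations
\begin{equation}\label{sigma}
\sigma_{a,i}=u^{w_a}g_{a,i}\qquad(1\le a\le p-1,\ \ 1\le i\le r)
\end{equation}
define a closed subscheme $\Sigma\subset P$. It is $\Gamma$-stable because $w_a\equiv a \pmod p$. Locally one of the $g_{a,i}$ is a unit, so $\Sigma$ is finite over $Y^p\times\PP^q$, hence projective.

At any point with $u\ne0$, the equations (\ref{sigma}) are independent affine-linear conditions on $g$. By generic smoothness, $\Sigma^\circ=\Sigma\cap\{u\neq0\}$ is therefore smooth of pure dimension
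\[
p\delta+q+1-(p-1)r=\delta+1 .
\]
Let $C'$ be the closure of $\Sigma^\circ$. We claim that $C'$ is smooth and that its divisor $u=0$ is $Z_Y$.

A point of $\Sigma$ with $u=0$ lies in $Y\times\PP^q$. We work near such a point and trivialize the line bundles. After renumbering, $\sigma_{a,1},\ldots,\sigma_{a,\delta}$ give a basis of $N_a$ for each $a$. These $(p-1)\delta$ functions generate $I$, and for $i>\delta$ we can write
\[
\sigma_{a,i}\equiv\sum_{l\le\delta}c_{a,i,l}\,\sigma_{a,l}\pmod{I^2}.
\]
The equations (\ref{sigma}) with $i\le\delta$ define a smooth subscheme $P_1\subset P$, in which $u=0$ cuts out $Y\times\PP^q$. On $P_1$ they force $I\subset(u^{p+1})$, hence $I^2\subset(u^{2p+2})$. Since $w_a<2p+2$, the remaining $q$ equations take the form $u^{w_a}h_{a,i}=0$ on $P_1$, where
\[
h_{a,i}\equiv g_{a,i}-\sum_{l\le\delta}c_{a,i,l}\,g_{a,l}\pmod u .
\]
The right-hand sides are exactly the $q$ equations of $Z_Y$ in $Y\times\PP^q$. As $Z_Y$ is smooth of codimension $q$ there, $u$ and the $h_{a,i}$ have independent differentials on $P_1$ along $Z_Y$. So the subscheme of $P_1$ defined by the $h_{a,i}$ is smooth near $u=0$ and meets $u=0$ transversally in $Z_Y$. It agrees with $\Sigma^\circ$ where $u\neq0$, so it is $C'$. This proves the claim.

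\smallskip
\emph{The quotient.} Put $C=C'/\Gamma$. The action is free where $u\ne0$, so $C$ is smooth there. Near $Z_Y$, trivialize $L$ on an affine open subset of $C$, and decompose the ring of its preimage into eigenspaces, $R=R_0\oplus\cdots\oplus R_{p-1}$. Since $\Gamma$ acts trivially on $R/uR$, we have $R_a=uR_{a-1}$ for $1\le a\le p-1$. It follows that $R_0\cap uR=uR_{p-1}=u^pR_0$ and $R_0/u^pR_0=R/uR$. Thus the section $u^p$ of $L^p$ on $C$ cuts out a Cartier divisor isomorphic to $Z_Y$. This divisor is smooth, so $C$ is smooth along it, and $\OO_C(Z_Y)\simeq L^p$.
\end{proof}

\section{End of the proof}

\subsection{}
We prove that $E_f=0$ by induction on $e=\dim X$. Assume that the error vanishes whenever the source has dimension less than $e$, for all targets. (For $e=0$ this assumes nothing.) Fix $S$. For a projective morphism $f:X\to S$ with $X$ smooth of dimension $e$, write $\eps(X)=E_f([\OO_X])$. This is additive for disjoint unions.

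\begin{lemma}\label{rank}
{\rm a)} If $\alpha\in\Kr_0(X)$ has constant rank $m$, then $E_f(\alpha)=m\,\eps(X)$.

{\rm b)} Let $W$ be a smooth variety of dimension $e+1$, projective over $S$. If $D_i$ are smooth divisors on $W$ and $\sum n_iD_i\sim0$, then $\sum n_i\,\eps(D_i)=0$.
\end{lemma}

\begin{proof}
a) The classes of rank zero are generated by the $[\OO_V]$, for $V\subset X$ integral and closed of dimension less than $e$. If $h:\tilde V\to V\subset X$ is a resolution, then $h_*[\OO_{\tilde V}]-[\OO_V]$ is a combination of sheaves with support of smaller dimension than $V$. So the classes $h_*[\OO_{\tilde V}]$ generate the same group. By induction $E_h=0$ and $E_{f\circ h}=0$, and (\ref{chain}) gives $E_f\circ h_*=0$.

b) By Proposition \ref{divisor} and (a), $\Delta(L(D_i),1)-\Delta(L,1)=\eps(D_i)$ for every $L$. Hence $\sum n_i\,\eps(D_i)=\Delta(\OO(\sum n_iD_i),1)=0$.
\end{proof}

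\subsection{}
It remains to prove that $\eps(X)=0$ for $X$ connected. We use a second induction, on the dimension of $B=f(X)$. Call a smooth variety of dimension $e$, projective over $B$, \emph{vertical} if it does not dominate $B$. By the second induction, $\eps$ vanishes on vertical varieties.

Put $K=k(B)$ and $\delta=e-\dim B$. Let $Y$ be any smooth projective $K$-scheme of pure dimension $\delta$. A \emph{model} of $Y$ is a smooth variety of dimension $e$, projective over $B$, with generic fiber $Y$. One obtains a model by applying (R1) to the closure of $Y$ in a projective space over $B$. The given $X$ is a model of its generic fiber.

\begin{lemma}\label{generic}
{\rm a)} All models of $Y$ have the same value of $\eps$. We denote it by $\eps(Y)$.

{\rm b)} Let $C$ be a smooth projective $K$-scheme of pure dimension $\delta+1$, and let $Y_i$ be smooth divisors on $C$ whose union is snc. If $\sum n_iY_i\sim0$, then $\sum n_i\,\eps(Y_i)=0$.

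{\rm c)} If $F/K$ is a finite extension and $Y_F$ is viewed as a $K$-scheme, then $\eps(Y_F)=[F:K]\,\eps(Y)$.
\end{lemma}

\begin{proof}
a) We may discard vertical components and assume that $Y$ and its models are connected. Two models are isomorphic over a dense open subset $U\subset B$. Applying (R1) to the closure of the graph gives a third model $X'$, which maps to both by isomorphisms over $U$, and in which the preimage of $B\setminus U$ is an snc divisor. It suffices to compare $X'$ with one of the two models, say $X_1$.

The projective birational morphism $X'\to X_1$ is the blow-up of an ideal $J$ ([L, Theorem 8.1.24]). Since $X_1$ is smooth, we can divide $J$ by its divisorial part and assume that its zero set has codimension at least $2$. Over $U$ the ideal $J$ is invertible, so it is trivial there.

Let $s$ be the coordinate on $\PP^1$, and let $W$ be the blow-up of $X_1\times\PP^1$ along $(J,s)$. The strict transform of $X_1\times0$ is $X'$. It is covered by the charts of $W$ with coordinate rings
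\[
R[s][J/x,\,s/x]=R[J/x][y],\qquad s=xy,
\]
where $\Spec R\subset X_1$ is open and $0\neq x\in J$. Here $R[J/x]$ is a chart of $X'$, on which $x$ vanishes only over $B\setminus U$, and $y$ is a free variable that cuts out $X'$. So near $X'$, the variety $W$ is smooth and $s=0$ has snc support. Apply (R1) with $V=\{s=0\}$, leaving unchanged these charts and the locus $s\ne0$. On the resulting smooth variety,
\[
{\rm div}(s)=X'+\sum n_iD_i-X_1\times\infty,
\]
where the $D_i$ are smooth and lie over the zero set of $J$. They are therefore vertical, and Lemma \ref{rank}(b) gives $\eps(X')=\eps(X_1)$.

b) We may assume that the $Y_i$ are connected. Write $\sum n_iY_i={\rm div}(\psi)$, and let $W$ be the closure of $C$ in a projective space over $B$. Over some dense open subset $U\subset B$, the scheme $W$ is smooth and ${\rm div}(\psi)$ has snc support. Apply (R1) to the union of this support and the preimage of $B\setminus U$, changing nothing over $U$. The divisor of $\psi$ becomes $\sum n_iX_i$ plus a combination of smooth vertical divisors, where $X_i$ is a model of $Y_i$. Now use Lemma \ref{rank}(b).

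c) A primitive element of $F/K$ gives a closed point $z\ne\infty$ of $\PP^1_K$ with residue field $F$. Apply (b) to the relation $Y\times z\sim[F:K]\,(Y\times\infty)$ on $Y\times\PP^1_K$.
\end{proof}

\subsection{}
Suppose first that $\delta=0$. By Lemma \ref{generic}(c), it is enough to show that $\eps(\Spec K)=0$. The strict transform $\tilde B\subset\tilde S$ given by (R2) is a model of $\Spec K$. The composite $\tilde B\to\tilde S\to S$ has zero error by Proposition \ref{basic}, as required.

Suppose now that $\delta\ge1$. Let $\E\subset A(S)$ be the subgroup generated by the $\eps(Y)$, for all smooth projective $K$-schemes $Y$ of pure dimension $\delta$. We show that $\E=p\,\E$ for every prime $p$.

Given $Y$, let $F$ be obtained from $K$ by adjoining a primitive $p$-th root of unity, and let $Y_F\to\G$ be the morphism of Proposition \ref{cyclic}. By resolving the closure of its graph, choose a model $f_1:X_1\to B\subset S$ of $Y_F$ on which this morphism extends. Choose $g$, with coefficients in $k$, general for both Lemma \ref{cover} and Proposition \ref{cyclic}. Then $Z_{X_1}$ is a model of $Z=Z_{Y_F}$. Let $h:Z_{X_1}\to X_1$ be the projection. By (\ref{chain}) and Lemmas \ref{cover}, \ref{rank}(a) and \ref{generic}(c),
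\[
\eps(Z)=E_{f_1}(h_*[\OO_{Z_{X_1}}])=\nu\,\eps(Y_F)=\nu\,[F:K]\,\eps(Y).
\]
On the other hand, $Z$ is a smooth divisor on $C$ with $\OO_C(Z)\simeq L^p$. By Bertini's theorem we can write $L\simeq\OO_C(Y_1-Y_2)$, where $Y_1$ and $Y_2$ are smooth very ample divisors and $Z+Y_1+Y_2$ is snc. Lemma \ref{generic}(b) gives
\[
\eps(Z)=p\,\bigl(\eps(Y_1)-\eps(Y_2)\bigr)\in p\,\E .
\]
The degree $[F:K]$ divides $p-1$, so $\nu\,[F:K]$ is prime to $p$. Hence $\eps(Y)\in p\,\E$.

Thus $\E$ is divisible, and Corollary \ref{bounded} gives $\E=T_{3M+1}\,\E=0$. In particular $\eps(X)=0$. This completes both inductions and proves Theorem \ref{main}. \qed

\end{document}
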